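\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}^{\infty}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Mot}{\mathbf{M}}
\newcommand{\Hdg}{\mathbf{H}}
\newcommand{\Sing}{\mathbf{S}}
\newcommand{\aH}{\mathrm{abs.\,Hodge}}
\newcommand{\ku}{\mathrm{ku}}
\newcommand{\bu}{\mathrm{bu}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\CAlg}{\mathbf{CAlg}}
\newcommand{\oG}{\overline{G}}
\newcommand{\Cc}[1]{C\langle #1\rangle}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{plain}
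\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{The Beilinson regulator as a map of ring spectra\\ with optimal denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly which denominators are needed to refine the Beilinson regulator of smooth complex varieties to a map of $E_\infty$-ring spectra. In weight $n$ the exponent of the prime $p$ is $\lfloor n/(p-1)\rfloor+\nu_p(\lfloor n/(2p-2)\rfloor!)$. The same answer holds for the motivic and the topological Chern character. It exceeds the classical denominator of Adams from weight four on. We construct the refinement by obstruction theory, using the cotangent complex of a Tate construction of connective $K$-theory. We show that it is optimal by studying the Todd class as a map of spectra.
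\end{abstract}

\section{Introduction}

For a smooth complex variety $X$, Beilinson's regulator is a ring homomorphism
\begin{equation}\label{reg}
K_*(X)\to\bigoplus_{n\ge0}H^{2n-*}_{\aH}(X,\R(n))
\end{equation}
from algebraic $K$-theory to real absolute Hodge cohomology \cite{Bei}. Bunke, Nikolaus and Tamme \cite{BNT} showed that it comes from a natural map of $E_\infty$-ring spectra defined on the $K$-theory spectrum $\calK(X)$. The same is known with rational coefficients. Indeed, the Chern character to rational motivic cohomology is an $E_\infty$-map \cite[\S14.2]{CD}, by now for very general schemes \cite{EM,BEM}, and the Hodge realization is symmetric monoidal \cite{Drew,Tub}. These constructions depend on working in characteristic zero, where the free $E_\infty$-algebra on a class of even degree is a polynomial ring.

Absolute Hodge cohomology and its product are defined over $\Z$, and rational coefficients lose all information about torsion classes. We therefore ask which denominators an $E_\infty$-refinement of the regulator really requires. By a \emph{lattice} we mean a graded subring
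\[
\Lambda=\bigoplus_{n\ge0}\Lambda_n\beta^n\subseteq\Q[\beta]\ .
\]
Thus the $\Lambda_n$ are subgroups of $\Q$, not necessarily finitely generated, with $1\in\Lambda_0$ and $\Lambda_m\Lambda_n\subseteq\Lambda_{m+n}$. For $1\le N\le\infty$ the cup product turns
\[
\Hdg^{\le N}_\Lambda(X):=\bigoplus_{n\le N}R\Gamma_{\aH}(X,\Lambda_n(n))[2n]
\]
into an $E_\infty$-ring spectrum (Construction \ref{theories}). Writing $\nu_p$ for the $p$-adic valuation, we set
\begin{equation}\label{dn}
d(n):=\prod_{p\ \mathrm{prime}}p^{\left\lfloor\frac{n}{p-1}\right\rfloor+\nu_p\left(\left\lfloor\frac{n}{2p-2}\right\rfloor!\right)}\ .
\end{equation}

\begin{thm}\label{main}
Let $\Lambda$ be a lattice and $1\le N\le\infty$. There is a map of $E_\infty$-ring spectra
\[
\calK(X)\to\Hdg^{\le N}_\Lambda(X)\ ,
\]
natural in the smooth complex variety $X$ and inducing the components of weight $\le N$ of \eqref{reg}, if and only if $d(n)^{-1}\in\Lambda_n$ for all $n\le N$.
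\end{thm}

In particular, the whole regulator has an $E_\infty$-refinement with bounded denominators in each weight. Moreover there is a smallest lattice with this property, namely
\[
\Lambda^\circ:=\bigoplus_{n\ge0}d(n)^{-1}\Z\,\beta^n\ .
\]
Since $p$ divides $d(n)$ exactly when $p\le n+1$, the case of constant coefficients reads as follows.

\begin{corollary}
Let $R\subseteq\Q$ be a subring and $N<\infty$. The regulator in weights $\le N$ has a natural $E_\infty$-refinement with coefficients in $R$ if and only if $(N+1)!$ is invertible in $R$.
\end{corollary}

The refinement that we construct factors through motivic cohomology.

\begin{thm}\label{motivic}
The motivic Chern character in weights $\le N$ is induced by a natural map of $E_\infty$-ring spectra
$\calK(X)\to\bigoplus_{n\le N}R\Gamma_{\mathrm{mot}}(X,\Lambda_n(n))[2n]$
on smooth complex varieties if and only if $d(n)^{-1}\in\Lambda_n$ for all $n\le N$.
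\end{thm}

We deduce both theorems in Section \ref{sec:reg} from a statement in topology, whose proof takes up most of the paper. Let $H\Lambda_{\le N}$ be the $E_\infty$-ring spectrum associated with the quotient of $\Lambda$ by the weights $>N$. Here this quotient is viewed as a commutative differential graded algebra with zero differential and with $\beta$ in homological degree $2$.

\begin{thm}\label{top}
There is a map of $E_\infty$-ring spectra $\ku\to H\Lambda_{\le N}$ sending the Bott class to $\beta$ if and only if $d(n)^{-1}\in\Lambda_n$ for all $n\le N$.
\end{thm}

For maps of spectra the corresponding problem was solved by Adams \cite{Adams}, who found the denominators $m(n)=\prod_pp^{\lfloor n/(p-1)\rfloor}$. See \cite{Hau} for an analogue in Chow groups. The first values are
\[
\begin{array}{c|cccccc}
n&1&2&3&4&5&6\\\hline
m(n)&2&12&24&720&1440&60480\\
d(n)&2&12&24&1440&2880&120960
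\end{array}
\]
At the prime $p$ the two sequences first differ in weight $2p(p-1)$.

Coherence questions of this kind go back to Segal \cite{Segal}. Snaith \cite{Snaith} showed that the total Chern class is not an infinite loop map to the units of $H\Z[\beta]$, and the first step of our lower bound is an obstruction of the same type. The total Chern class does become an infinite loop map for other structures on the target \cite{BLLMM,CL,Kam}. In the present paper the target always has its standard product, and we vary the coefficients instead.

The existence proof uses the description of $\THH(\F_p)$ by Nikolaus and Scholze \cite{NS}. It was suggested by the relation between $\ku^{tC_p}$ and relative topological Hochschild homology due to Devalapurkar and Nikolaus (see the introduction of \cite{DR}), although we do not use that relation. Our way of killing obstructions is a version of the $T^1$-lifting method of Ran and Kawamata, with divided powers as in \cite{Sch}. The lower bound uses a splitting of the units of ordinary cohomology in the style of Steiner \cite{Steiner}, and a formula of Kochman \cite{Koch}. In contrast to \cite{BNT}, we make no uniqueness assertion for the integral refinements.

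\paragraph{Notations and conventions}
We work with $\infty$-categories as in \cite{HA}. From now on, ring spectra, algebras and maps between them are $E_\infty$. We write $L_{B/k}$ for the $E_\infty$-cotangent complex and $L_B:=L_{B/\bS}$. A module is \emph{free} if it is a sum of shifts of the ring.

A \emph{graded ring} is a commutative ring $A=\bigoplus_{n\ge0}A_n$. We call $n$ the \emph{weight} and write $A_{\le n}$ and $A_{<n}$ for the evident quotients. Graded spectra $(X_n)_{n\ge0}$ carry a t-structure, compatible with the tensor product, whose connective objects are those with $X_n$ $2n$-connective. The commutative algebras in its heart are the graded rings. In this way $A$ defines a ring spectrum $HA=\bigoplus_n\Sigma^{2n}HA_n$. For $A=\Lambda_{\le N}$ this is the ring spectrum considered above. By \cite[Thm.~7.4.1.26]{HA}, square-zero extensions of graded rings functorially give square-zero extensions of ring spectra. We omit the letter $H$ for rings concentrated in weight zero.

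\tableofcontents

\section{Lattices and cohomology theories}\label{sec:lattices}

In this section we describe $\Lambda^\circ$ by generators and relations, and we construct the targets of our maps. The inequality $\lfloor a\rfloor+\lfloor b\rfloor\le\lfloor a+b\rfloor$ shows that $\Lambda^\circ$ is indeed a ring.

Fix a prime $p$ and consider the elements
\[
\alpha:=\beta^{p-1}/p\ ,\qquad z_0:=\alpha^2\ ,\qquad z_{m+1}:=z_m^p/p
\]
of $\Q_p[\beta]$. The weight of $z_m$ is $w_m:=2(p-1)p^m$. We put $A^\circ:=\Lambda^\circ\otimes\Z_p$, and for $m\ge0$ we let $A^{(m)}$ be the subring $\Z_p[\beta,\alpha,z_1,\dots,z_m]$ of $\Q_p[\beta]$.

\begin{lemma}\label{basis}
We have $A^\circ=\bigcup_mA^{(m)}$ and
\[
A^\circ/p=\F_p[\beta,\alpha,z_1,z_2,\dots]/(\beta^{p-1},\alpha^{2p},z_1^p,z_2^p,\dots)\ .
\]
Moreover $A^{(0)}/p=\F_p[\beta,\alpha]/(\beta^{p-1})$, and for $m\ge1$
\[
A^{(m)}/p=\F_p[\beta,\alpha,z_1,\dots,z_m]/(\beta^{p-1},\alpha^{2p},z_1^p,\dots,z_{m-1}^p)\ .
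\]
The ring $A^{(m)}$ agrees with $A^\circ$ in weights $<w_{m+1}$. In weight $w_{m+1}$ it is generated by $z_m^p=pz_{m+1}$.
\end{lemma}
\begin{proof}
The defining relations show that $\bigcup_mA^{(m)}$ is spanned by the monomials $\beta^a\alpha^bz_1^{c_1}z_2^{c_2}\cdots$ with $a<p-1$, $b<2p$ and $c_i<p$. There is exactly one of these in each weight $n$. It equals $\beta^n/p^e$ with
\[
e=\Big\lfloor\frac n{p-1}\Big\rfloor+\sum_ic_i\frac{p^i-1}{p-1}\ .
\]
Since $\lfloor n/(2p-2)\rfloor=\lfloor b/2\rfloor+\sum_ic_ip^i$, Legendre's formula gives $e=\nu_p(d(n))$. In the same way $A^{(m)}$ has a basis of monomials, in which the exponent of the last generator is unrestricted. All assertions follow.
\end{proof}

Below, a \emph{sheaf} is an $\mathbb{A}^1$-invariant Nisnevich sheaf on smooth complex varieties.

\begin{construction}\label{theories}
The slices $s_n\mathrm{KGL}\simeq\Sigma^{2n,n}\mathrm{M}\Z$, $n\ge0$, form a graded commutative algebra in motivic spectra, see \cite{Lev08,BEM}. It represents a graded algebra of sheaves
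\[
\Mot(n):=R\Gamma_{\mathrm{mot}}(-,\Z(n))[2n]\ .
\]
The Betti realization of $s_n\mathrm{KGL}$ is $\Sigma^{2n}H\Z$ \cite{Lev14}. Hence the realization of the graded algebra lies in the heart, and it is the graded ring $\Z[\beta]$. By adjunction we get a cycle map of graded algebras $\Mot\to\Sing$, where $\Sing(n)(X):=C^*(X(\C),\Z)[2n]$.

The rational Betti realization lifts to a symmetric monoidal left adjoint with values in the Ind-completed bounded derived category of rational mixed Hodge structures \cite{Drew,Tub}. This functor sends $s_n\mathrm{KGL}$ to $\Q(n)[2n]$. Thus the rational cycle map factors through maps of graded algebras $\Mot\to\Hdg'\to\Sing\otimes\Q$, where $\Hdg'(n)=R\Gamma_{\aH}(-,\Q(n))[2n]$. The pullback
\[
\Hdg:=\Hdg'\times_{\Sing\otimes\Q}\Sing
\]
is in weight $n$ Beilinson's integral complex $R\Gamma_{\aH}(-,\Z(n))[2n]$, compare \cite{Bei} and \cite[\S4]{Drew}. We obtain maps $\Mot\to\Hdg\to\Sing$ of graded algebras over $\Mot(0)(\mathrm{Spec}\,\C)=\Z$.

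The weightwise tensor product of graded objects is lax symmetric monoidal. So for each of these three theories $\mathbf{F}$ and every lattice $\Lambda$ we get a sheaf of ring spectra
\[
\mathbf{F}^{\le N}_\Lambda:=\bigoplus_{n\le N}\Lambda_n\otimes\mathbf{F}(n)\ .
\]
We drop the superscript if $N=\infty$. Note that $\Sing^{\le N}_\Lambda(X)=(H\Lambda_{\le N})^{X(\C)}$. The sums $\Mot_\Lambda$ and $\Sing_\Lambda$ are also products, since the connectivity of $\Mot(n)(X)$ and $\Sing(n)(X)$ tends to infinity with $n$.
\end{construction}

\section{The Tate construction of connective \texorpdfstring{$K$}{K}-theory}\label{sec:tate}

We keep the prime $p$ fixed. The aim of this section is to construct a $\ku$-algebra $B$ with homotopy ring $A^{(0)}$ and to control its cotangent complex. We use the complexes $\Cc{d}$ of Appendix \ref{app}.

Let $\Delta\subseteq\Z_p^\times$ be the group of $(p-1)$-st roots of unity. By Snaith's theorem $\mathrm{KU}_p$ is the $p$-completion of $\Sigma^\infty_+K(\Z_p,2)[\beta^{-1}]$. Hence $\Delta$ acts on the ring spectrum $\ku_p$, and the map $\Sigma^\infty_+K(\Z_p,2)\to\ku_p$ is equivariant. We put $\ell:=\ku_p^{h\Delta}$, so that $\pi_*\ell=\Z_p[\beta^{p-1}]$. A second copy of $\Delta$ acts on the cyclic group $C_p$. Thus $\Gamma:=\Delta\times\Delta$ acts on the Tate constructions $\ku_p^{tC_p}$ and $\Z_p^{tC_p}$ for the trivial action of $C_p$. We define
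\[
B_0:=(\tau_{\ge0}\ku_p^{tC_p})^{h\Gamma}\ ,\quad B:=B_0\otimes_\ell\ku_p\ ,\quad E':=\tau_{\ge0}\Z_p^{tC_p}\ ,\quad E:=(E')^{h\Gamma}\ .
\]
Since the order of $\Gamma$ is prime to $p$, these fixed points are computed on homotopy groups.

The $p$-series of the multiplicative formal group gives $\pi_*\ku_p^{tC_p}=\Z_p[\zeta_p][u^{\pm1}]$ with $\beta=(\zeta_p-1)u$. Here $\zeta_p$ is the class of a non-trivial character of $C_p$, and $u^{-1}$ is its Euler class. The class $u$ maps to a generator of $\pi_2\Z_p^{tC_p}$. The second factor of $\Gamma$ fixes $\beta$ and acts on $\Z_p[\zeta_p]$ as the Galois group. The first factor acts on $\beta$ by multiplication. Since $\alpha$ is a unit multiple of $u^{p-1}$, we get
\begin{equation}\label{homotopy}
\pi_*B_0=\Z_p[\alpha]\ ,\quad\pi_*B=A^{(0)}\ ,\quad\pi_*E'=\F_p[u]\ ,\quad\pi_*E=\F_p[\alpha]\ .
\end{equation}

\begin{construction}
The pointed mapping space $\Map_*(BC_p,K(\Z_p,2))$ is the discrete group $\Z/p$. The group $\Gamma$ acts on it through a surjection $\Gamma\to\Delta$, and we let it act on all $\Z/p^i$ in the same way. We get equivariant maps of ring spectra
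\[
\lim_i\bS_p[\Z/p^i]\to\bS_p[\Z/p]\to\ku_p^{hC_p}\to\ku_p^{tC_p}\ .
\]
With $k:=(\lim_i\bS_p[\Z/p^i])^{h\Gamma}$ this yields a map $k\to B_0$. The composite $k\to E$ factors through the augmentation $k\to\bS_p$, because $\Sigma^\infty_+K(\Z_p,2)\to\Z_p$ factors equivariantly through $\bS$.

Choose a generator of the augmentation ideal of $\Z_p[[\Z_p]]$ on which $\Delta$ acts by its tautological character, and let $s$ be its $(p-1)$-st power. Then $\pi_*k=\pi_*\bS_p\otimes_{\Z_p}\Z_p[[s]]$, and $\bS_p\simeq k/s$ as a $k$-module. The chosen generator maps to a uniformizer of $\Z_p[\zeta_p]$, so $s$ maps to a unit multiple of $p$ in $\pi_0B_0=\Z_p$. We regard $\Z_p$, and hence every $\Z_p$-algebra, as a $k$-algebra through this map. Then $\Z_p\otimes_k\bS_p\simeq\F_p$.
\end{construction}

Let $D$ be the quotient of the free graded ring spectrum on $S^2$, placed in weight one, by the weights $\ge p-1$. Symmetric groups on fewer than $p$ letters have order prime to $p$. Therefore $R\otimes D\simeq H(R[\beta]/\beta^{p-1})$ for $R=\Z_p$ and $R=\F_p$. For $p=2$ we have $D=\bS$.

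\begin{lemma}\label{reduction}
We have $B_0\otimes_k\bS_p\simeq E$, and $B\otimes_k\bS_p\simeq E\otimes D$ as $E$-algebras. Moreover $\Z_p\otimes_{B_0}B\simeq\Z_p\otimes D$.
\end{lemma}
\begin{proof}
The map $B_0\otimes_k\bS_p\to E$ is an equivalence by \eqref{homotopy}. The ring spectrum $\Z_p\otimes_\ell\ku_p$ has homotopy ring $\Z_p[\beta]/\beta^{p-1}$, so it is $(2p-4)$-truncated. Since $D$ has the same $(2p-4)$-truncation as the free ring spectrum on $S^2$, the class $\beta$ defines a map $\Z_p\otimes D\to\Z_p\otimes_\ell\ku_p$. This map is an equivalence. The remaining claims follow because $\ell\to E$ factors through $\Z_p$.
\end{proof}

\begin{lemma}\label{LZp}
We have $L_{\Z_p/k}\simeq\Sigma^{-1}\Cc1$ and $L_{\F_p}\simeq\Sigma^{-1}\Cc1/p$.
\end{lemma}
\begin{proof}
Let $T:=\THH(\Z_p/k)$. Since $k$ is noetherian and $\pi_0k\to\Z_p$ is surjective, the homotopy groups of $T$ are finitely generated over $\Z_p$. The reduction $T\otimes_k\bS_p=\THH(\F_p)$ has polynomial homotopy ring on a class of degree two by B\"okstedt's theorem. Hence $\pi_*T$ is polynomial over $\Z_p$ on such a class. As $T$ is the tensor of the $k$-algebra $\Z_p$ with the circle, we have
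\[
\Sigma L_{\Z_p/k}\simeq\Z_p\otimes_TL_{T/\Z_p}\simeq\Sigma^{-1}L_{\Z_p/T}\ .
\]
Now apply Lemma \ref{divisor}. The second claim follows by base change along $k\to\bS_p$. Here and below we may replace the base $\bS_p$ by $\bS$ when working modulo $p$, since $L_{\bS_p}/p=0$.
\end{proof}

\begin{lemma}\label{LE}
The $E$-module $L_E$ is free, and the cofibre sequence of $\F_p$-modules
\begin{equation}\label{seqE}
\Sigma^{-1}L_{\F_p/E}\to\F_p\otimes_EL_E\to L_{\F_p}
\end{equation}
splits.
\end{lemma}
\begin{proof}
By \cite[\S IV.4]{NS} the ring spectrum $E'$ is equivalent to $\THH(\F_p)$, the colimit of the constant diagram $\F_p$ over $S^1$. So $L_{E'}$ is the colimit over $S^1$ of the base changes of $L_{\F_p}$ along the structure maps $\F_p\to E'$. This diagram of $E'$-modules is constant, because $L_{\F_p}$ is a sum of shifts of the unit. By Lemma \ref{LZp} we get
\begin{equation}\label{LEprime}
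L_{E'}\simeq E'\otimes_{\F_p}(L_{\F_p}\oplus\Cc1/p)\ .
\end{equation}

Let $(R,d)$ be $(E,p-1)$ or $(E',1)$, and filter $R$ by the $\tau_{\ge2n}R$. The cotangent complex of this filtered algebra is a filtration of $L_R$ whose $n$-th step is $2n$-connective. Its associated graded is $L_{\gr R}$, where $\gr R=H(\pi_*R)$. In turn, $L_{\gr R}$ is an extension of $L_{\gr R/\F_p}$ by $\gr R\otimes_{\F_p}L_{\F_p}$. Thus a long exact sequence, followed by a convergent spectral sequence, computes $\pi_*L_R$ from
\[
V_R:=(\pi_*R\otimes\pi_*L_{\F_p})\oplus\pi_*L_{\gr R/\F_p}\cong\pi_*R\otimes\pi_*(L_{\F_p}\oplus\Cc d/p)\ .
\]
The isomorphism is Lemma \ref{poly}. These vector spaces are finite-dimensional in each degree. Comparing dimensions with \eqref{LEprime}, we see that for $R=E'$ the connecting map and all differentials vanish.

The map $V_E\to V_{E'}$ is injective. This is clear on the first summand. The second summand of $V_E$ is free over $\F_p[\alpha]$, so we may invert $\alpha$. The map then becomes base change along the faithfully flat \'etale map $\F_p[\alpha^{\pm1}]\to\F_p[u^{\pm1}]$.

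It follows that the connecting map vanishes for $E$ as well, that $\pi_*L_{\gr E}\to\pi_*L_{\gr E'}$ is injective, and hence that the spectral sequence for $E$ degenerates. So $\pi_*L_E$ is a filtered $\F_p[\alpha]$-module whose associated graded is free on $\pi_*(L_{\F_p}\oplus\Cc{p-1}/p)$. Lifting a basis shows that $L_E$ is free on the same graded vector space. The first term of \eqref{seqE} is $\Cc{p-1}/p$ by Lemma \ref{divisor}, so this sequence splits by a dimension count.
\end{proof}

\begin{proposition}\label{LB}
Let $L:=\Z_p\otimes_BL_{B/k}$.
\begin{enumerate}
\item For $n\ge p$ the group $H^{2n+1}(L;\Z_p)$ is killed by $p$. It vanishes for $n=p(p-1)$.
\item Let $R$ be an $\F_p$-algebra and $B\otimes_k\bS_p\to R$ a map of ring spectra. Then $R\otimes_BL_{B/k}$ is the sum of a free $R$-module and, if $p$ is odd, an $R$-module with two cells, of dimensions $2$ and $2p-1$.
\end{enumerate}
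\end{proposition}
\begin{proof}
We first consider $D$ for odd $p$. Let $\kappa$ be $\Z_p$ or $\F_p$, and write $\kappa[\beta]/\beta^{p-1}=\kappa[\beta]\otimes_{\kappa[\beta^{p-1}]}\kappa$. By Lemma \ref{poly}, $\kappa\otimes L_D$ is the cofibre of a map of graded $\kappa\otimes D$-modules
\begin{equation}\label{LD}
(\kappa\otimes D)\otimes_{\Z_p}\Cc{p-1}\to(\kappa\otimes D)\otimes_{\Z_p}\Cc1\ .
\end{equation}
The source is generated in the weights $(p-1)p^j$ and the target in the weights $p^i$. The inequalities $0\le(p-1)p^j-p^i\le p-2$ force $i=j=0$. Hence the only non-zero component of \eqref{LD} is the one between the two bottom cells, which have dimensions $2p-2$ and $2$. This component vanishes after base change to $\kappa$, since these cells have different weights.

By Lemma \ref{reduction} we have $R\otimes_BL_{B/k}\simeq(R\otimes_EL_E)\oplus(R\otimes_DL_D)$. The map $D\to R$ extends over $\F_p\otimes D$. So (2) follows from Lemma \ref{LE} and the preceding paragraph.

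For (1), consider the transitivity sequences
\[
\Sigma^{-1}L_{\Z_p/B_0}\to\Z_p\otimes_{B_0}L_{B_0/k}\to L_{\Z_p/k}\ ,\qquad
\Z_p\otimes_{B_0}L_{B_0/k}\to L\to\Z_p\otimes_DL_D\ .
\]
Both split modulo $p$, by Lemmas \ref{LE} and \ref{reduction} respectively. Thus $L$ has a finite filtration with quotients
\begin{equation}\label{pieces}
\Cc{p-1}\ ,\quad\Sigma^{-1}\Cc1\ ,\quad\text{and for odd $p$ also}\quad\Cc1\ ,\quad\Sigma\Cc{p-1}\ ,
\end{equation}
and this filtration induces short exact sequences in mod $p$ homology. By Lemma \ref{poly} the Bockstein homology of each quotient lies in degrees $\le2p-1$. The same is then true for $L$. Since $L$ is of finite type, $H_i(L)$ is killed by $p$ for $i\ge2p$. For $n\ge p$ we conclude that $H^{2n+1}(L;\Z_p)=\Ext^1_{\Z_p}(H_{2n}(L),\Z_p)$ is killed by $p$.

It remains to see that no complex in \eqref{pieces} has homology in degree $2p(p-1)$. Their bottom classes lie in degrees $\le2p-1$. The other homology of $\Cc{p-1}$ and $\Sigma\Cc{p-1}$ lies in degrees $>2p(p-1)$. In degrees $\le2p^2$ the homology of $\Cc1$ is concentrated in degrees congruent to $2$ modulo $2p-2$. This excludes $\Sigma^{-1}\Cc1$ by parity, and it excludes $\Cc1$ for odd $p$.
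\end{proof}

\section{The integral Chern character}\label{sec:existence}

In this section we construct a map $\ku\to H\Lambda^\circ$. We first build a map $B\to HA^\circ$ at each prime, one weight at a time.

\begin{lemma}\label{start}
There is a map of $k$-algebras $B\to HA^\circ_{\le p-1}$ sending $\beta$ to $\beta$.
\end{lemma}
\begin{proof}
By Lemmas \ref{LZp} and \ref{poly}, $L_{\Z_p/k}$ has homology only in degree $1$ and in degrees $\ge4p-3$. So $H^{2n+1}(L_{\Z_p/k};\Z_p)=0$ for $1\le n\le p-1$. Climbing the Postnikov tower, we find a map of $k$-algebras $\Z_p\to\tau_{\le2p-2}B$.

The free $\Z_p$-algebra on classes $\beta$ and $\alpha$ of degrees $2$ and $2p-2$ has polynomial homotopy in degrees $<2p$. Let $P$ be obtained from it by attaching an algebra cell along $\beta^{p-1}-p\alpha$. Then $P$ maps to the two $\Z_p$-algebras $\tau_{\le2p-2}B$ and $HA^\circ_{\le p-1}$, and it identifies both with $\tau_{\le2p-2}P$.
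\end{proof}

\begin{proposition}\label{extend}
For $n\ge p$, every map of $k$-algebras $f\colon B\to HA^\circ_{<n}$ lifts to $HA^\circ_{\le n}$.
\end{proposition}
\begin{proof}
The ring $A^\circ_{\le n}$ is a square-zero extension of $A^\circ_{<n}$ by $A^\circ_n\cong\Z_p$. The obstruction to lifting $f$ is therefore a class
\[
o\in\Ext^1_B(L_{B/k},\Sigma^{2n}A^\circ_n)\cong H^{2n+1}(L;\Z_p)\ .
\]
By Proposition \ref{LB}(1) we may assume that $n\ne p(p-1)$.

Consider the monomial which spans $A^\circ_n/p$ according to Lemma \ref{basis}. The only non-zero monomials all of whose exponents are divisible by $p$ are $1$ and $\alpha^p$. So some variable $x$ among $\beta,\alpha,z_1,z_2,\dots$ occurs in our monomial with an exponent prime to $p$. Let $M$ be the ideal of positive weights in $A^\circ_{\le n}/p$. It is a module over $A^\circ_{<n}/p$. Since the relations of $A^\circ/p$ are monomials, the operator $x\,\partial/\partial x$ defines a derivation $\delta\colon A^\circ_{\le n}\to M$. It induces an isomorphism $A^\circ_n/p\cong M_n$.

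The map $a\mapsto(a,\delta a)$ is a morphism from the extension $A^\circ_{\le n}$ to the trivial square-zero extension $A^\circ_{<n}\oplus M$. Since $f$ lifts to the latter, the class $o$ maps to zero under
\[
\Ext^1_B(L_{B/k},\Sigma^{2n}A^\circ_n)\xrightarrow{\ \delta\ }\Ext^1_B(L_{B/k},\Sigma^{2n}M_n)\longrightarrow\Ext^1_B(L_{B/k},HM)\ .
\]
We show that both maps are injective. Up to a unit, the first is the reduction map $H^{2n+1}(L;\Z_p)\to H^{2n+1}(L;\F_p)$. It is injective because its source is killed by $p$.

For the second map, apply Proposition \ref{LB}(2) to $f\otimes_k\bS_p$, whose target is $H(A^\circ_{<n}/p)$. On the free summand the map is injective, because $\Sigma^{2n}M_n\to HM$ is injective on homotopy groups. The summand with two cells contributes nothing to the middle group, because $2n+1>2p-1$. Hence $o=0$.
\end{proof}

\begin{corollary}\label{existence}
There is a map of ring spectra $\ku\to H\Lambda^\circ$ sending $\beta$ to $\beta$.
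\end{corollary}
\begin{proof}
Passing to the limit over $n$, we obtain such a map $\ku\to B\to H(\Lambda^\circ\otimes\Z_p)$ for each prime $p$. There is a pullback of ring spectra
\[
H\Lambda^\circ\simeq H\Q[\beta]\times_{H(\Q\otimes\widehat\Z)[\beta]}\prod_pH(\Lambda^\circ\otimes\Z_p)\ .
\]
Since $\ku\otimes\Q$ is the free $\Q$-algebra on $\beta$, homotopy classes of maps from $\ku$ to a rational ring spectrum are classified by the image of $\beta$. So the $p$-adic maps and the rational Chern character can be glued.
\end{proof}

\section{The Todd class}\label{sec:todd}

We now show that no smaller lattice suffices. A multiplicative Chern character makes the Todd class a map of spectra from $\bu=\tau_{\ge2}\ku$ to a spectrum of units. We will find the obstructions in the Postnikov tower of the latter.

Fix a prime $p$ and an integer $N\ge w_1$. Cohomology has coefficients in $\F_p$, and $Q_0$ denotes the Bockstein. For $p=2$ we write $P^i$ for $\mathrm{Sq}^{2i}$, and we index Dyer--Lashof operations in the same way. Let $x$ be the generator of $H^2(\CP;\Z)$.

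Let $A$ be a graded $\Z_p$-algebra which vanishes in weights $>N$. We let $G(A)$ be the fibre of $\mathrm{gl}_1HA\to\mathrm{gl}_1A_0$. Its homotopy groups are $A_n$ in degree $2n>0$. The group of maps $\Sigma^\infty\CP\to G(A)$ is the multiplicative group of polynomials $1+\sum_{n\ge1}a_nx^n$ with $a_n\in A_n$.

Let $w$ be the prime-to-$p$ part of $2(p-1)$, and put $I:=\{wp^m\mid m\ge0\}$. Thus $I$ consists of the weights $w_m$, together with $1$ if $p=2$.

\begin{lemma}\label{summand}
Suppose that the $\Z_p$-modules $A_n$ are finitely generated. Then $G(A)$ has a natural summand $\oG(A)$ whose homotopy groups are the $A_n$ with $n\in I$. If $A$ is torsion free, the projection onto $\oG(A)$ sends a polynomial $\exp(\sum_nc_nx^n)$ as above to $\exp(\sum_{n\in I}c_nx^n)$.
\end{lemma}
\begin{proof}
Choose $r$ prime to $p$ with $p^r>N^2$. Let $\mathcal{O}:=W(\F_{p^r})$, and let $\mu\subseteq\mathcal{O}^\times$ be the group of $(p^r-1)$-st roots of unity. Let $\zeta\in\mu$ act on $A\otimes_{\Z_p}\mathcal{O}$ by $\zeta^n$ in weight $n$. Together with the Galois group of $\mathcal{O}$, this gives an action of a group $\Pi=\mu\rtimes\Z/r$ of order prime to $p$ on the $p$-complete spectrum $G(A\otimes_{\Z_p}\mathcal{O})$. The Galois invariant summand is $G(A)$. We let $\oG(A)$ be the smaller summand cut out by the idempotent
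\[
e:=\frac1{|\Pi|}\sum_{\sigma\in\Z/r}\ \sum_{\zeta\in\mu}\mathrm{Tr}_{\mathcal{O}/\Z_p}(\zeta^{-w})\,[\sigma\zeta]\in\Z_p[\Pi]\ .
\]
On $A_n\otimes_{\Z_p}\mathcal{O}$ it acts as the projection onto $A_n$ if $n\equiv wp^m$ modulo $p^r-1$ for some $0\le m<r$. Otherwise it acts as zero.

Suppose that such a congruence holds with $1\le n\le N$. If $m>r/2$, then it gives the equality $np^{r-m}=w$, which is impossible since $p\nmid w$. If $m\le r/2$, it gives $n=wp^m$. So the congruence condition means that $n\in I$. The last assertion holds because $\zeta$ acts on polynomials by $x\mapsto\zeta x$.
\end{proof}

\begin{lemma}\label{kinv}
Let $z$ have weight $v\in I$, where $pv\le N$. Then $\oG(\F_p[z]/z^{p+1})$ has two homotopy groups, and its $k$-invariant is a non-zero multiple of
\[
Q_0P^v\colon\Sigma^{2v}\F_p\to\Sigma^{2pv+1}\F_p\ .
\]
\end{lemma}
\begin{proof}
The space $\Omega^\infty\oG$ is a retract of the product of Eilenberg--MacLane spaces $\Omega^\infty G$. Hence the $k$-invariant vanishes on $K(\F_p,2v)$, so it is a combination of admissible monomials of excess $>2v$. The only such monomial of degree $2v(p-1)+1$ is $Q_0P^v$.

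The inclusion of units gives a ring homomorphism $H_*(\Omega^\infty\oG;\F_p)\to\F_p[z]/z^{p+1}$. It sends the bottom class to $z$, so the $p$-th power of this class is non-zero. If the $k$-invariant vanished, the bottom class would come from $K(\F_p,2v)$ under an infinite loop map. But in $H_*(K(\F_p,2v);\F_p)$ all $p$-th powers of positive degree vanish.
\end{proof}

Let $\cA$ be the Steenrod algebra and $\cP:=\cA/\cA Q_0\cA$. We recall from \cite[III.16]{Blue} that
\[
H^*(\bu)\cong\bigoplus_{i=1}^{p-1}\Sigma^{2i}\cA/\cA(Q_0,Q_1)\ ,
\]
and that its $Q_0$-homology is one-dimensional in every positive even degree. The generator $\iota$ of the last summand restricts to a non-zero multiple of $x^{p-1}$ on $\CP$. We write $y\mapsto\bar y$ for the $\cA$-linear projection of $H^*(\bu)$ onto $\cP\iota$.

\begin{lemma}\label{bu}
Let $m\ge1$, and suppose that $y\in H^{2w_m}(\bu)$ restricts to zero on $\CP$.
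\begin{enumerate}
\item If $Q_0y=0$, then $\bar y=0$.
\item If $m=1$, then $y$ is a multiple of $P^{2p-1}\iota$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $p$-adic digits of $w_m=p^{m+1}+(p-2)p^m$ add up to $p-1$. Therefore
\begin{equation}\label{fact}
\nu_p(w_m!)=2p^m-1=\Big\lfloor\frac{w_m-1}{p-1}\Big\rfloor\ .
\end{equation}
By \cite{Adams} the class $m(n-1)\ch_n$ on $\bu=\Sigma^2\ku$ comes from an integral class. Take $n=w_m$ and reduce this integral class modulo $p$. By \eqref{fact} we get a $Q_0$-cycle which is non-zero on $\CP$. As $Q_0$-boundaries vanish on $\CP$, this cycle spans the $Q_0$-homology. So in (1) the class $y$ is a $Q_0$-boundary, and $\bar y=0$.

In even degrees below the degree of $Q_2Q_3$, the module $\cA/\cA(Q_0,Q_1)$ agrees with $\cP$. Hence $H^{2w_1}(\bu)$ has the basis $P^{2p-1}\iota$, $P^{2p-2}P^1\iota$. Now (2) follows from the formulas $P^{2p-1}x^{p-1}=0$ and $P^{2p-2}P^1x^{p-1}=-x^{w_1}$.
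\end{proof}

\begin{proposition}\label{lower}
Let $\Lambda$ be a lattice and $1\le N\le\infty$. Suppose that there is a map of ring spectra $f\colon\ku\to H\Lambda_{\le N}$ sending $\beta$ to $\beta$. Then $A:=\Lambda\otimes\Z_p$ contains $A^\circ$ in weights $\le N$.
\end{proposition}
\begin{proof}
\textbf{Step 1: The Todd class.}
The Todd orientation $\mathrm{MU}\to\ku$ is a map of ring spectra \cite{Joa}. Its composite with $f$ is a map $\mathrm{MU}\to HA_{\le N}$, and a second such map factors through $\Z$. Two such orientations differ by a map of spectra $T\colon\bu\to G(A_{\le N})$, see \cite{ABGHR}. Its restriction to $\CP$ is the ratio of the two Thom classes, which can be computed rationally. With suitable sign conventions it is
\begin{equation}\label{todd}
t=\frac{e^{\beta x}-1}{\beta x}=\sum_{n\ge0}\frac{\beta^nx^n}{(n+1)!}=\exp\Big(\sum_{n\ge1}\frac{b_n\beta^n}{n\cdot n!}x^n\Big)\ ,
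\end{equation}
where the $b_n$ are the Bernoulli numbers. The coefficient of $x^{p-1}$ shows that $\alpha\in A$ if $N\ge p-1$. So $A$ contains $A^{(0)}$ in weights $\le N$. Note also that $t$ has coefficients in $A^{(0)}$, since $\nu_p((n+1)!)\le n/(p-1)$.

\medskip\noindent
\textbf{Step 2: The classes $y_m$.}
Suppose that the proposition fails, and let $j\ge1$ be minimal with $w_j\le N$ and $z_j\notin A$. We may assume that $N=w_j$, and we truncate all rings above this weight. Since $\beta\in A$ and $z_j\notin A$, each $A_n$ is a proper submodule of $\Q_p\beta^n$. In particular it is finitely generated.

We claim that $A$ agrees with its subring $A^{(j-1)}$ in all weights from $I$. In weight $w_j$ this is our assumption. If $z_m/p\in A$ for some $m<j$, then $A$ contains $(z_m/p)^p=z_{m+1}/p^{p-1}$, and by induction it contains $z_j$. For $p=2$, if $\alpha/2\in A$ then $z_0/2\in A$. This proves the claim.

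Thus the projection of $T$ is a map
\[
\overline T\colon\bu\to\oG(A)\simeq\oG(A^{(j-1)})\ .
\]
By the naturality in Lemma \ref{summand}, its restriction $\bar t$ to $\CP$ has coefficients in $A^{(0)}$. For $1\le m\le j$ consider the ring homomorphism $A^\circ\to\F_p[z_m]/z_m^2$ which kills the other generators in Lemma \ref{basis}. We define $y_m\in H^{2w_m}(\bu)$ as the composite
\[
\bu\xrightarrow{\ \overline T\ }\oG(A^{(j-1)})\to\oG(A^\circ)\to\oG(\F_p[z_m]/z_m^2)=\Sigma^{2w_m}\F_p\ .
\]
Each $y_m$ vanishes on $\CP$, since $\bar t$ has coefficients in $A^{(0)}$. Moreover $y_j=0$, since $A^{(j-1)}\to\F_p[z_j]/z_j^2$ vanishes in positive weights. We will derive a contradiction by computing $\bar y_j$. By Lemma \ref{basis} there are fibre sequences
\begin{equation}\label{fibre}
\oG(A^{(m-1)}_{\le w_m})\to\oG(A^\circ_{\le w_m})\to\Sigma^{2w_m}\F_p\ .
\end{equation}

\medskip\noindent
\textbf{Step 3: The class $y_1$ is non-zero.}
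Otherwise \eqref{fibre} lifts $\overline T$ in weights $\le w_1$ to $\oG(A^{(0)}_{\le w_1})$. This gives a map of $\F_p$-algebras
\[
\phi\colon\F_p\otimes\Sigma^\infty_+BU\to H(A^{(0)}_{\le w_1}/p)\ .
\]
Let $s_n\in H_{2n}(BU;\F_p)$ be the $n$-th Newton polynomial in the standard generators coming from $\CP$. Up to sign, $\phi(s_n)$ is the reduction of the coefficient of $x^n$ in $x\,\bar t\,'/\bar t$. For $n=w_1$ this coefficient is $b_n\beta^n/n!$, by \eqref{todd} and Lemma \ref{summand}. We have $\nu_p(b_{w_1})=-1$ by the theorem of von Staudt and Clausen, and $\nu_p(w_1!)=2p-1$ by \eqref{fact}. So $\phi(s_{w_1})$ is a unit multiple of $\alpha^{2p}$, which is non-zero in $A^{(0)}/p$.

On the other hand, Kochman \cite{Koch} computed the Dyer--Lashof operations
\[
Q^rs_n=\pm\binom{r-1}{n-1}s_{n+r(p-1)}\ .
\]
Since $\binom{2p-2}{p-2}\equiv1$ modulo $p$, we get $\phi(s_{w_1})=\pm Q^{2p-1}\phi(s_{p-1})$. The target of $\phi$ is a graded algebra, so this operation takes its value in the summand of weight $p(p-1)$. That summand has no homotopy in degree $2w_1=4p(p-1)$. This is a contradiction.

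Hence $y_1\neq0$. By Lemma \ref{bu}(2) it is a non-zero multiple of $P^{2p-1}\iota$.

\medskip\noindent
\textbf{Step 4: The recursion.}
Let $1\le m<j$ and $n:=w_{m+1}$. Let
\[
\kappa\colon\oG(A^{(m)}_{<n})=\oG(A^\circ_{<n})\to\Sigma^{2n+1}A^{(m)}_n
\]
be the last $k$-invariant of $\oG(A^{(m)}_{\le n})$. By \eqref{fibre} and the octahedral axiom, $\kappa\circ\overline T$ is, up to sign, the image of $y_{m+1}$ under the connecting map of
\[
0\to A^{(m)}_n\to A^\circ_n\to\F_p\to0\ .
\]
So its reduction modulo $p$ is $\pm Q_0y_{m+1}$.

We can also compute this reduction by naturality along the ring homomorphism $A^{(m)}\to\F_p[z_m]$ which kills the other generators. In weight $n$ this homomorphism is reduction modulo $p$. Lemma \ref{kinv} therefore gives
\[
Q_0y_{m+1}=c\,Q_0P^{w_m}y_m\qquad\text{for some }c\in\F_p^\times\ .
\]
Applying Lemma \ref{bu}(1) to $y_{m+1}-cP^{w_m}y_m$, we obtain $\bar y_{m+1}=cP^{w_m}\bar y_m$.

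\medskip\noindent
\textbf{Step 5: Conclusion.}
Put $a:=w_0=2p-2$. By Steps 3 and 4, $\bar y_j$ is a non-zero multiple of $\theta\iota$, where
\[
\theta:=P^{p^{j-1}a}\cdots P^{pa}P^{a+1}\in\cP
\]
is a product of $j$ factors. We pair $\theta$ with the monomial $\xi_j^a\xi_1$ in the Milnor generators of the dual of $\cP$. By the coproduct formula $\xi_k\mapsto\sum_i\xi_{k-i}^{p^i}\otimes\xi_i$, the result is the coefficient of $X_{j-1}^{p^{j-1}a}\cdots X_1^{pa}X_0^{a+1}$ in
\[
(X_{j-1}^{p^{j-1}}\cdots X_1^pX_0)^a\,(X_{j-1}+\dots+X_0)\ .
\]
This coefficient is $1$. Thus $\bar y_j\ne0$, contradicting $y_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{top}]
If $d(n)^{-1}\in\Lambda_n$ for all $n\le N$, we compose the map of Corollary \ref{existence} with $H\Lambda^\circ\to H\Lambda_{\le N}$. The converse is Proposition \ref{lower}, applied to all primes.
\end{proof}

\section{The regulator}\label{sec:reg}

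It remains to pass from topology to varieties. Let $V:=\coprod_rB\mathrm{GL}_r$ be the presheaf of trivial vector bundles. Direct sum and tensor product make it a presheaf of rig spaces in the sense of \cite{GGN}. The sheaf $\calK$ is obtained from $V$ by ring completion and sheafification, see \cite[\S5]{BNT}. Thus for every sheaf of ring spectra $\mathbf{F}$ we have
\begin{equation}\label{rig}
\Map_{\CAlg}(\calK,\mathbf{F})\simeq\Map_{\mathbf{Rig}}(V,\Omega^\infty\mathbf{F})\ .
\end{equation}

\begin{lemma}\label{compare}
\begin{enumerate}
\item For a ring spectrum $R$, let $\underline R$ be the sheaf $X\mapsto R^{X(\C)}$. There is a natural equivalence $\Map_{\CAlg}(\calK,\underline R)\simeq\Map_{\CAlg}(\ku,R)$.
\item For $\Lambda=\Lambda^\circ$, the map
\[
\Mot_\Lambda\to\Mot_{\Q[\beta]}\times_{\Sing_{\Q[\beta]}}\Sing_\Lambda
\]
induces an equivalence on $\Map_{\CAlg}(\calK,-)$.
\end{enumerate}
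\end{lemma}
\begin{proof}
Taking complex points extends to a functor from presheaves to spaces which preserves colimits and finite products. Its right adjoint sends $\Omega^\infty R$ to $\Omega^\infty\underline R$. The functor itself sends $V$ to the rig space $\coprod_rB\mathrm{GL}_r(\C)$, formed with the analytic topology, whose ring completion is $\ku$. So (1) follows from \eqref{rig}.

Rig spaces are the models of a Lawvere theory \cite[App.~B]{GGN}. Hence the right-hand side of \eqref{rig} is an end of the mapping spaces of presheaves $\Map(V^a,(\Omega^\infty\mathbf{F})^b)$. For (2) it therefore suffices to obtain an equivalence on $\Omega^\infty$ after evaluating on a finite product $Y$ of the presheaves $B\mathrm{GL}_r$.

The cofibre of the map in (2) is the product over $n$ of the fibres of
\begin{equation}\label{torsion}
\Mot(n)\otimes\Q/\Lambda_n\to\Sing(n)\otimes\Q/\Lambda_n\ ,
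\end{equation}
where $\Q/\Lambda_n\cong\Q/\Z$. By the projective bundle formula, the value of \eqref{torsion} on $Y$ is a product indexed by the monomials in the Chern classes. A monomial of weight $i$ contributes the cycle map
\[
R\Gamma_{\mathrm{mot}}(\mathrm{Spec}\,\C,\Q/\Z(n-i))[2n-2i]\to\Q/\Z[2n-2i]\ .
\]
For $i\le n$ this map is an equivalence by Suslin's theorem \cite{Sus}. For $i>n$ its source vanishes. So the cofibre, evaluated on $Y$, has homotopy only in degrees $\le-3$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{motivic}]
For existence it suffices to treat $\Lambda=\Lambda^\circ$ and $N=\infty$. The rational Chern character is a map of sheaves of ring spectra $\ch\colon\calK\to\Mot_{\Q[\beta]}$, see \cite[\S14.2]{CD} and \cite{BEM}. Corollary \ref{existence} and Lemma \ref{compare}(1) give a map $\calK\to\Sing_\Lambda$. The two resulting maps to $\Sing_{\Q[\beta]}$ correspond to maps $\ku\to H\Q[\beta]$. Evaluation on $\mathbb{P}^1$ shows that both send $\beta$ to $\beta$, so they are homotopic. By Lemma \ref{compare}(2) we obtain a map of sheaves of ring spectra
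\[
\calK\to\Mot_\Lambda
\]
which lifts $\ch$. Beilinson's regulator is the Chern character followed by the cycle map. Hence the composite $\calK\to\Mot_\Lambda\to\Hdg_\Lambda$ induces \eqref{reg}.

Conversely, suppose that we are given a map as in one of the two theorems. We compose it with the map to $\Sing^{\le N}_\Lambda$ and apply Lemma \ref{compare}(1). This yields a map of ring spectra $\ku\to H\Lambda_{\le N}$. It sends $\beta$ to $\beta$, because the regulator and the motivic Chern character send $[\mathcal{O}(1)]-1\in K_0(\mathbb{P}^1)$ to the first Chern class of $\mathcal{O}(1)$. Theorem \ref{top} now shows that $d(n)^{-1}\in\Lambda_n$ for all $n\le N$.
\end{proof}

\appendix
\section{Cotangent complexes of polynomial rings}\label{app}

We collect the facts about $E_\infty$-cotangent complexes which are used in Section \ref{sec:tate}. Let $\bS[\tau]=\Sigma^\infty_+\mathbb{N}$. We grade it by giving $\tau$ weight one, and we augment it by $\tau\mapsto0$. Let $C_n$ be the part of weight $n$ of $\Z_p\otimes_{\bS[\tau]}L_{\bS[\tau]}$. For $d\ge1$ we put
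\[
\Cc d:=\bigoplus_{n\ge1}\Sigma^{2dn}C_n\ ,
\]
where the $n$-th summand has weight $dn$.

\begin{lemma}\label{poly}
\begin{enumerate}
\item The complex $\Cc d$ is of finite type over $\Z_p$, and it is concentrated in the weights $dp^j$. Its part of weight $d$ is $\Sigma^{2d}\Z_p$. The rest of its homology is killed by $p$. It lies in the degrees $2dp+(2p-2)i$ with $i\ge1$ and in degrees $>2dp^2$.
\item Let $R$ be $\Z_p$ or $\F_p$, and let $y$ have weight $d$. Then $L_{HR[y]/R}\simeq HR[y]\otimes_{\Z_p}\Cc d$ as graded modules.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite{BM}, the cotangent complex of an augmented algebra, taken at the augmentation, is the colimit over $m$ of the $m$-fold desuspended augmentation ideals of its $m$-fold suspensions. The $m$-fold suspension of $\bS[\tau]$ is in weight $n$ the suspension spectrum of the orbit space $(S^m)^{\wedge n}/\Sigma_n$. Hence $C_n\simeq\Z_p\otimes\mathrm{Sp}^n/\mathrm{Sp}^{n-1}$, where $\mathrm{Sp}^n$ is the $n$-th symmetric power of the sphere spectrum.

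In particular $C_1=\Z_p$, and each $C_n$ is of finite type. By Nakaoka \cite{Nak}, the mod $p$ cohomology of $\mathrm{Sp}^n/\mathrm{Sp}^{n-1}$ vanishes unless $n=p^j$. In that case it has a basis given by the admissible monomials of length $j$ which do not end in a Bockstein. For $j\ge1$ these have positive degree, and left multiplication by the Bockstein is exact on their span. For $j=1$ they are $P^i$ and $Q_0P^i$ with $i\ge1$. This proves (1).

The graded ring $R[\tau]$ is a Hopf algebra with $\tau$ primitive. So its cotangent complex over $R$ is extended from its fibre at the augmentation. Now (2) follows by applying the symmetric monoidal functor on graded $R$-modules which moves weight $n$ to weight $dn$ and shifts it by $2dn$.
\end{proof}

The next lemma does not require the ring spectrum to be graded.

\begin{lemma}\label{divisor}
Let $R$ be $\Z_p$ or $\F_p$, and let $P$ be a ring spectrum with $\pi_*P=R[y]$, where $y$ has degree $2d>0$. Then $L_{R/P}\simeq\Sigma\,R\otimes_{\Z_p}\Cc d$.
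\end{lemma}
\begin{proof}
The Whitehead tower $n\mapsto\tau_{\ge2dn}P\simeq\Sigma^{2dn}P$ is a lax symmetric monoidal functor from $(\mathbb{N},\ge)$ to $P$-modules, and its structure maps are equivalences. Presheaves of spectra on $(\mathbb{N},\ge)$ are the same as graded $\bS[\tau]$-modules. So the tower extends to a symmetric monoidal, colimit preserving functor $\Phi$ from graded $\bS[\tau]$-modules to $P$-modules.

The functor $\Phi$ sends the algebra $\bS=\bS[\tau]/\tau$ to $P/y=R$. It sends a spectrum $Y$, regarded as a module over this algebra and placed in weight $n$, to $\Sigma^{2dn}R\otimes Y$. Since $\Phi$ preserves cotangent complexes, the claim follows from the equivalence $L_{\bS/\bS[\tau]}\simeq\Sigma\,\bS\otimes_{\bS[\tau]}L_{\bS[\tau]}$.
\end{proof}

\end{document}
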